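# A short proof of Sambale's theorem on blocks with defect group $D_{2^n}\times C_{2^m}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Sambale's formulas for $k(B)$, $k_i(B)$ and $l(B)$ when the 2-block $B$ has defect group $D_{2^n}\times C_{2^m}$. It uses only general block theory. Brauer's theorem on dihedral defect groups, on which the original proof rests, is obtained as the case $m=0$.

## 1. The theorem

Let $\mathcal O$ be a complete discrete valuation ring of characteristic 0 with algebraically closed residue field $\mathbb F$ of characteristic 2. Let $G$ be a finite group, and assume that $\mathcal O$ contains the $|G|$-th roots of unity. For a block $B$ of $\mathcal OG$, write $k(B)$, $k_i(B)$ and $l(B)$ for the numbers of irreducible characters, of those of height $i$, and of irreducible Brauer characters.

Throughout, $D=P\times C$. Here $P$ is dihedral of order $2^n$ with $n\ge3$, generated by involutions $y_1,y_2$, and $C$ is cyclic of order $2^m$ with $m\ge0$. Put $x=y_1y_2$ and $X=\langle x\rangle$, let $t$ be the involution in $X$, and put
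$$Z=Z(D)=\langle t\rangle\times C,\qquad A=X\times C,\qquad Q_i=Z\times\langle y_i\rangle\quad(i=1,2).$$
The maximal abelian subgroups of $D$ are $A$ and the conjugates of $Q_1$ and $Q_2$. If $B$ has defect group $D$ and fusion system $\mathcal F$, let
$$I=\{i:\operatorname{Aut}_{\mathcal F}(Q_i)\cong S_3\},\qquad r(B)=|I|.$$
The values $r(B)=0,1,2$ are the cases called (bb), (ab) or (ba), and (aa) in [S1].

**Theorem** (Sambale [S1, Theorem 3.3]). *If $B$ has defect group $D$, then*
$$k(B)=2^m(2^{n-2}+3),\qquad k_0(B)=2^{m+2},\qquad k_1(B)=2^m(2^{n-2}-1),\qquad l(B)=1+r(B).$$
*In particular, Brauer's $k(B)$-conjecture, Brauer's height zero conjecture and the Alperin–McKay conjecture hold for $B$.*

### Previous work

Brauer [B2] proved the case $m=0$. The simplest proof of the full theorem that I know is Sambale's [S1] (see also [S2]). It is an induction starting from Brauer's theorem.

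That proof bounds $k(B)$ from above using the theory of contributions and a Galois-theoretic proof of Olsson's inequality. It bounds $k(B)$ from below case by case. In case (aa) it needs a theorem of Külshammer and Okuyama on centrally controlled blocks when $m\ge2$. When $m=1$ it needs lower defect groups and Brauer's results on Cartan matrices of dihedral blocks.

A recent preprint [OAI] announces a proof of the blockwise Alperin weight conjecture by arithmetic geometry. That result would supply $l(B)$, and hence $k(B)$, but it is much deeper than the theorem above. We do not use it.

### What is new

The contribution is the proof. We count the ordinary characters directly, with no induction and no distinction between fusion patterns or values of $m$.

1. The group $\operatorname{Irr}(C)$ acts freely on $\operatorname{Irr}(B)$. Passing to orbits removes $m$ from the problem.
2. On the set of orbits there are integer vectors of squared length 3 or 4, with all mutual inner products 2. They determine the number of orbits and their heights. One spurious configuration, for $n=4$, is excluded by an identity in the centre of $B$.
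3. Brauer's formula $k(B)=\sum l(b_u)$ then gives $l(B)$.

Brauer's dihedral theorem, contributions, Olsson's inequality, centrally controlled blocks and lower defect groups are all avoided. The one added tool is the Broué–Puig $*$-construction, which already underlies the theory of nilpotent blocks used in [S1].

The action in step 1 is Robinson's [R], and Sambale has used it for other blocks, for example in [S3]. Step 2 is a form of the Brauer–Suzuki method of exceptional characters; compare [B2] and [CP] for dihedral defect groups. The fusion facts in Section 3 are essentially those of [S1], and are proved afresh.

## 2. Standard facts

Fix a maximal $B$-Brauer pair $(D,e_D)$ defining $\mathcal F$. For $Q\le D$, let $e_Q$ be the block idempotent of $\mathcal OC_G(Q)$ with $(Q,e_Q)\le(D,e_D)$. For $u\in D$, put $e_u=e_{\langle u\rangle}$ and let $b_u$ be the corresponding block. The pairs $(u,e_u)$ and $(v,e_v)$ are $G$-conjugate exactly when $u$ and $v$ are $\mathcal F$-conjugate, which we write $u\sim v$.

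The following facts hold for arbitrary defect groups.

**(F1) Fusion** [AKO, Part I]. The system $\mathcal F$ is generated by the $\mathcal F$-automorphisms of its centric radical subgroups. If $Q$ is fully normalized, then $\operatorname{Aut}_D(Q)$ is a Sylow 2-subgroup of $\operatorname{Aut}_{\mathcal F}(Q)$, and every element of its normalizer extends to an $\mathcal F$-automorphism of $N_D(Q)$.

**(F2) Local blocks** ([AKO, Part IV], [NT, Theorem 5.8.11]; see also [O, Theorem 1.5]). If $Q$ is centric, then $e_Q$ has defect group $Z(Q)$. If $|C_D(u)|$ is maximal in the $\mathcal F$-class of $u$, then $b_u$ has defect group $C_D(u)$ and fusion system $C_{\mathcal F}(u)$. If $u\in Z(D)$, then $b_u$ dominates a block $\bar b_u$ of $C_G(u)/\langle u\rangle$ with defect group $D/\langle u\rangle$, fusion system $C_{\mathcal F}(u)/\langle u\rangle$, and $l(\bar b_u)=l(b_u)$.

**(F3) Classical theory** [NT, Chapters 3 and 5]. Block idempotents are supported on elements of odd order. The characters of a block vanish on elements whose 2-part lies in no defect group.

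For $\varphi\in\operatorname{IBr}(b_u)$, the generalized decomposition number $d^u_{\chi\varphi}$ is zero unless $\chi\in\operatorname{Irr}(B)$ (the second main theorem), and $\chi(ue_u)=\sum_\varphi d^u_{\chi\varphi}\varphi(1)$. Columns of these numbers belonging to $u\not\sim v$ are orthogonal. The Gram matrix of the columns belonging to $u$ is the Cartan matrix of $b_u$. Finally, $k(B)=\sum_u l(b_u)$, where $u$ runs over representatives of the $\mathcal F$-classes.

When $l(b_u)=1$, we write $\varphi_u$ for the Brauer character and $d^u_\chi$ for $d^u_{\chi\varphi_u}$.

**(F4) The $*$-construction** [BP1, R]. The group of linear characters $\lambda$ of $D$ that are constant on $\mathcal F$-classes acts on $\operatorname{Irr}(B)$, with
$$d^u_{\chi*\lambda,\varphi}=\lambda(u)\,d^u_{\chi\varphi}\qquad(u\in D,\ \varphi\in\operatorname{IBr}(b_u)).$$

**(F5) Nilpotent blocks** ([BP2], [T, §52]). Let $b$ be a nilpotent block with defect group $S$, that is, one whose fusion system is that of $S$. Then $b$ has one irreducible Brauer character, this has height zero, and the Cartan invariant is $|S|$. There are a bijection $\lambda\mapsto\psi_\lambda$ from $\operatorname{Irr}(S)$ to $\operatorname{Irr}(b)$ and signs $\varepsilon_u$ such that $d^u_{\psi_\lambda}=\varepsilon_u\lambda(u)$ for all $u\in S$.

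We also use elementary coprime action [G, §§5.2–5.3]. Let $\alpha$ be an automorphism of odd order of a 2-group $Q$. If $\alpha$ centralizes the factors of an invariant normal series, then $\alpha=1$. If $Q$ is abelian, then $Q=[Q,\alpha]\times C_Q(\alpha)$, and $\alpha=1$ if it fixes all involutions.

## 3. Fusion

**Lemma 1.** *The system $\mathcal F$ is generated by $\operatorname{Inn}(D)$ and the groups $\operatorname{Aut}_{\mathcal F}(Q_i)$ with $i\in I$. For $i\notin I$, the group $\operatorname{Aut}_{\mathcal F}(Q_i)$ has order 2. For $i\in I$, we have*
$$Q_i=V_i\times Z_i,\qquad Z=\langle t\rangle\times Z_i,$$
*where $\operatorname{Aut}_{\mathcal F}(Q_i)$ fixes $Z_i$ pointwise and acts faithfully on the four-group $V_i$, which contains $t$.*

*Proof.* Centric subgroups contain their centralizers, so they contain $Z$. Suppose that $Z\le Q\le D$ and $Q$ is nonabelian. Then $Z(Q)=Z$ and $Q'\cap Z=\langle t\rangle$. Also $A\cap Q$ is the only abelian maximal subgroup of $Q$ whose involutions all lie in $Z$. Thus
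$$1<\langle t\rangle\le Z<A\cap Q<Q$$
is a characteristic series with cyclic factors, and $\operatorname{Aut}_{\mathcal F}(Q)$ is a 2-group. If $Q$ is radical, this forces $\operatorname{Out}_{\mathcal F}(Q)=1$, and hence $Q=D$.

The subgroup $A$ is not radical: its automorphisms fixing all involutions form a normal 2-subgroup of $\operatorname{Aut}(A)$ containing $\operatorname{Aut}_D(A)\neq1$. By (F1), it remains to consider $Q=Q_i$.

A subgroup of $D$ isomorphic to $Q$ has more involutions than $A$, so it is conjugate to $Q_1$ or $Q_2$. Both have index 2 in their normalizers, so $Q$ is fully normalized. Hence $\operatorname{Aut}_{\mathcal F}(Q)$ has a Sylow 2-subgroup $\langle\tau\rangle$ of order 2, with $C_Q(\tau)=Z$ and $[Q,\tau]=\langle t\rangle$. Therefore $\operatorname{Aut}_{\mathcal F}(Q)=L\rtimes\langle\tau\rangle$ with $|L|$ odd. Elements of $C_L(\tau)$ extend to the nonabelian group $N_D(Q)$, so they are trivial by the first paragraph. Thus $\tau$ inverts $L$, and $L$ is abelian.

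Suppose that $1\ne\alpha\in L$. Since $\alpha^2=\tau\tau^\alpha$, the group $V=[Q,\alpha]=[Q,\alpha^2]$ lies in $\langle t,t^\alpha\rangle$. As $\alpha$ acts without nontrivial fixed points on $V\ne 1$, this is a four-group containing $t$, and $\alpha$ moves $t$. The abelian group $L$ normalizes $V$, and we have just seen that each of its nonidentity elements moves $t$. So $|L|=3$ and $i\in I$.

Put $V_i=V$ and $Z_i=C_Q(L)$. Then $Q=V_i\times Z_i$ and $[Z_i,\tau]\le Z_i\cap\langle t\rangle=1$. Hence $Z_i\le Z$, and comparing orders gives $Z=\langle t\rangle\times Z_i$. ∎

In particular, $B$ is nilpotent if $r(B)=0$. Since $A$ lies in neither $Q_i$, every $\mathcal F$-morphism defined on $A$ is induced by $D$. So $A$ is centric and $|\operatorname{Aut}_{\mathcal F}(A)|=2$.

Let $Y$ be the union of the $D$-conjugates of the sets $Q_i\setminus Z$ with $i\in I$. It is disjoint from $A$. Let $\mathcal R$ be a set of representatives of the $D$-classes in $D\setminus Y$. Write $k(D)=2^m(2^{n-2}+3)$ for the class number of $D$.

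**Lemma 2.**

(a) *The set $\mathcal R$ represents the $\mathcal F$-classes, and $|\mathcal R|=k(D)-r(B)|C|$. In particular, $\mathcal F$-conjugate elements of $A$ are $D$-conjugate.*

(b) *For $u\in D\setminus Y$, the block $b_u$ has defect group $C_D(u)$. It is nilpotent if $u\notin Z$. If $u\in Z$, then $r(b_u)=|\{i\in I:u\in Z_i\}|$. In particular, $b_u$ is nilpotent for all $1\neq u\in X$.*

(c) *We can choose $y_1,y_2$, without changing $t,C,A,Q_1,Q_2$, so that every linear character of $D/P$ is constant on $\mathcal F$-classes.*

*Proof.* (a) Exactly $|C|$ classes of $D$ meet $Q_i\setminus Z$, each in a pair $\{v,vt\}$. No class does so for both values of $i$. For $i\in I$, the nontrivial orbits of $\operatorname{Aut}_{\mathcal F}(Q_i)$ are the sets $(V_i\setminus\{1\})c$ with $c\in Z_i$. Each consists of one such pair and the central element $tc$. By Lemma 1, $\mathcal F$ therefore joins each $D$-class in $Y$ to a single element of $Z$, and these identifications generate all fusion between $D$-classes.

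(b) By this description, $|C_D(u)|$ is maximal in the $\mathcal F$-class of $u$, so (F2) applies. If $u\notin Z$, then $C_D(u)$ is $A$ or a conjugate of some $Q_i$ with $i\notin I$. This group is abelian and has no nontrivial $\mathcal F$-automorphism of odd order, so $b_u$ is nilpotent. If $u\in Z$, the stabilizer of $u$ in $\operatorname{Aut}_{\mathcal F}(Q_i)$ is $S_3$ exactly when $i\in I$ and $u\in Z_i$. In particular $r(b_t)=0$.

(c) For $i\in I$, replace $y_i$ by an element of $V_i\setminus\langle t\rangle$. This multiplies $y_i$ by a central element of order at most 2, so $(y_1y_2)^2$ is unchanged. The new group $P$ is therefore dihedral of order $2^n$ with centre $\langle t\rangle$, and $D=P\times C$ still holds. Now $V_i\le P$ for $i\in I$, so the generators in Lemma 1 move elements only within their cosets of $P$. ∎

From now on we make the choice in (c).

## 4. Central elements and a free action

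For $u\in D$, put
$$S_u=\operatorname{Tr}_{C_G(u)}^G(ue_u)=\sum_{(v,f)}vf,$$
where $(v,f)$ runs over the $G$-conjugates of $(u,e_u)$. The central character of $\chi\in\operatorname{Irr}(G)$ takes the value
$$\omega_\chi(S_u)=|G:C_G(u)|\,\chi(ue_u)/\chi(1).$$
By (F3), $S_u$ lies in the centre $Z(B)$. For $1\ne u\in X$, Lemma 2(b) and (F5) give
$$\omega_\chi(S_u)=c_u\,\frac{d^u_\chi}{\chi(1)},\quad\text{where } c_u=|G:C_G(u)|\,\varphi_u(1)\text{ has 2-part }|G:C_D(u)|_2.\tag{1}$$

For $Q\le D$, the Brauer homomorphism gives a ring homomorphism
$$\beta_Q:Z(B)\to \mathbb FC_G(Q)\bar e_Q,\qquad W\mapsto\operatorname{Br}_Q(W)\bar e_Q,$$
where the bar denotes reduction to $\mathbb F$.

**Lemma 3.** *If $Q$ is centric, then* $\displaystyle\beta_Q(S_u)=\sum_{v\in Z(Q),\ v\sim u}v\,\bar e_Q$.

*Proof.* The block $e_Q$ has defect group $Z(Q)$. Its characters vanish on every class of $C_G(Q)$ whose 2-parts lie outside $Z(Q)$, so $e_Q$ annihilates the sum of such a class. Every element in the support of $vf$ has 2-part $v$. Hence only the terms with $v\in Z(Q)$ contribute to $\beta_Q(S_u)$. For these, the definition of inclusion of Brauer pairs shows that $\operatorname{Br}_Q(f)\bar e_Q$ is $\bar e_Q$ if $f=e_v$, and is 0 otherwise. ∎

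For $u\in Z$, Lemmas 2(a) and 3 give $\beta_D(S_u)=u\bar e_D$, which is not nilpotent. So $S_u$ is a unit of the local ring $Z(B)$, and $\omega_\chi(S_u)$ is a unit of $\mathcal O$ for every $\chi\in\operatorname{Irr}(B)$. Using (1) for $u=t$, we recover two facts due to Brauer [B1]:
$$\chi(ue_u)\ne0\quad\text{for all }u\in Z,\tag{2}$$
$$d^t_\chi\in 2^{h(\chi)}\mathcal O^\times,\quad\text{where }h(\chi)\text{ is the height of }\chi.\tag{3}$$

By Lemma 2(c) and (F4), the group $\operatorname{Irr}(D/P)\cong\operatorname{Irr}(C)$ acts on $\operatorname{Irr}(B)$. **This action is free.** Indeed, if $\chi*\lambda=\chi$, then $\lambda(u)\chi(ue_u)=\chi(ue_u)$ for all $u\in C$, so $\lambda=1$ by (2).

Every orbit therefore has size $2^m$. The degree $\chi(1)$ and the numbers $d^u_\chi$ with $1\ne u\in X$ are constant on orbits. Let $\Omega$ be a set of orbit representatives.

## 5. Ordinary characters

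Put $q=2^{n-2}$. The formulas for $k(B)$, $k_0(B)$ and $k_1(B)$ follow at once from the next statement.

**Proposition 4.** *The set $\Omega$ consists of four characters of height 0 and $q-1$ characters of height 1.*

*Proof.* **Step 1: short integer vectors.** The block $b_t$ of $H=C_G(t)$ is nilpotent with defect group $D$. For $\chi\in\Omega$, use (F5) to write the $b_t$-component of $\chi|_H$ as $\sum_\lambda n_\lambda\psi_\lambda$. Put
$$\eta_\chi=\sum_{\lambda\in\operatorname{Irr}(D)}n_\lambda\,\lambda|_X.$$
This is a generalized character of $X$ with $\eta_\chi(u)=\eta_\chi(u^{-1})$.

If $1\ne u\in X$, then $t\in\langle u\rangle$. So $C_G(u)\le H$, and $(u,e_u)$ is also a Brauer element of $b_t$. The second main theorem in $H$ gives
$$d^u_\chi=\varepsilon_u\eta_\chi(u)\qquad(1\ne u\in X).\tag{4}$$
By Lemma 2, the orthogonality relations, divided by the orbit size $|C|$, become
$$\sum_{\chi\in\Omega}\eta_\chi(u)\overline{\eta_\chi(v)}=|X|\,(\delta_{u,v}+\delta_{u^{-1},v})\qquad(u,v\in X\setminus\{1\}).\tag{5}$$

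Let $\mu$ be the character of $X$ with $\mu(x)=e^{2\pi\sqrt{-1}/|X|}$. Define $a_1,\dots,a_q\in\mathbb Z^\Omega$ by
$$a_j(\chi)=(\eta_\chi,\ \mu^j-1)_X.$$
Since $\mu^j-1$ vanishes at the identity, (5) yields
$$a_i\cdot a_j=(\mu^i-1,\ \mu^j+\mu^{-j}-2)_X=\begin{cases}2&i\ne j,\\3&i=j<q,\\4&i=j=q.\end{cases}\tag{6}$$

Put $\sigma=\mu^q$ and $\rho_j=\mu^j+\mu^{-j}$. The regular character $1+\sigma+\rho_1+\dots+\rho_{q-1}$ vanishes off the identity. Subtracting a multiple of it from $\eta_\chi$ gives
$$\eta_\chi=a_q(\chi)\sigma+\sum_{j<q}a_j(\chi)\rho_j\quad\text{on }X\setminus\{1\}.\tag{7}$$
Evaluating at $t$, and using (3) and (4), we find that
$$a_q(\chi)+2\sum_{j<q}(-1)^ja_j(\chi)\quad\text{is an odd multiple of }2^{h(\chi)}.\tag{8}$$

**Step 2: reading off the characters.** By (8), the supports of the $a_j$ cover $\Omega$, and $a_q(\chi)$ is odd exactly when $h(\chi)=0$. Characters of height 0 exist, and $a_q\cdot a_q=4$. So $a_q$ has exactly four nonzero entries, all $\pm1$, and its support $\Omega_0$ is the set of characters of height 0 in $\Omega$.

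Changing the sign of some $\eta_\chi$ preserves (5)–(8), and only introduces a sign depending on $\chi$ in (4). We may thus assume that $a_q=1$ on $\Omega_0$.

For $j<q$, the vector $a_j$ has three nonzero entries, all $\pm1$, and $a_j\cdot a_q=2$. So it equals 1 on a two-element set $E_j\subset\Omega_0$, and its third nonzero entry is at some $\chi_j\notin\Omega_0$. Thus
$$\Omega=\Omega_0\cup\{\chi_1,\dots,\chi_{q-1}\}.$$
If the $\chi_j$ are distinct, the number in (8) is $\pm2$ for each of them. They then have height 1, and the proposition follows.

**Step 3: the $\chi_j$ are distinct.** For distinct $i,j<q$, the equation $a_i\cdot a_j=2$ leaves two possibilities:

- $E_i=E_j$ and $\chi_i\ne\chi_j$;
- $|E_i\cap E_j|=1$, $\chi_i=\chi_j$, and $a_i,a_j$ agree at this character.

Suppose that the second occurs for some $i,j$. Every $E_s$ differs from $E_i$ or from $E_j$, so all the $\chi_s$ coincide. The sets $E_s$ are then distinct and meet pairwise. In particular $2\le q-1\le\binom42$, so $q=4$, $|X|=8$ and $|\Omega|=5$.

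The three pairs $E_s$ form a star or a triangle. For a star, (7) shows that the five functions $\eta_\chi$ on $X\setminus\{1\}$ are, up to sign,
$$1,\quad\sigma+\rho_1,\quad\sigma+\rho_2,\quad\sigma+\rho_3,\quad1+\sigma.$$
For a triangle they are, up to sign, $\sigma$, $1+\rho_3$, $1+\rho_2$, $1+\rho_1$, $1+\sigma$. This is the same list multiplied by $\sigma$. In both cases, up to signs of rows and columns, the numbers $d^u_\chi$ are given by the four middle columns of the following table. The first four rows belong to $\Omega_0$.

$$\begin{array}{c|cccc|c}
 &t&x^2&x&x^3&\Delta\\ \hline
1&1&1&1&1&3\\
\sigma+\rho_1&-1&1&-1+\sqrt2&-1-\sqrt2&1\\
\sigma+\rho_2&3&-1&-1&-1&1\\
\sigma+\rho_3&-1&1&-1-\sqrt2&-1+\sqrt2&1\\
1+\sigma&2&2&0&0&-2
\end{array}$$

The column $\Delta$ spans the orthogonal complement of these four columns. By (F3), the column of degrees $\chi(1)$, taken with the same row signs, is therefore $\kappa\Delta$ for some $\kappa$. The second row shows that $\kappa$ is an integer with 2-part $|G:D|_2$.

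By (1), there are multiples $T,U,W,W'$ of $S_t,S_{x^2},S_x,S_{x^3}$ by units of $\mathcal O$ with the following central character values. They are obtained by dividing the four columns entrywise by $\Delta$ and multiplying by $|D:C_D(u)|=1,2,2,2$ respectively.

$$\begin{array}{cccc|c}
T&U&W&W'&(3T+1)W\\ \hline
1/3&2/3&2/3&2/3&4/3\\
-1&2&-2+2\sqrt2&-2-2\sqrt2&4-4\sqrt2\\
3&-2&-2&-2&-20\\
-1&2&-2-2\sqrt2&-2+2\sqrt2&4+4\sqrt2\\
-1&-2&0&0&0
\end{array}$$

In each row,
$$(3T+1)W=2\,(U+W'-2T).$$
These values are constant on orbits, so the identity holds under $\omega_\chi$ for every $\chi\in\operatorname{Irr}(B)$. Hence it holds in $Z(B)$.

Now apply $\beta_A$, which kills the right side. Lemmas 2(a) and 3 give
$$(ct+1)(x+x^{-1})\,\bar e_A=0\quad\text{for some }c\in\mathbb F.$$
But $x,x^{-1},tx,tx^{-1}$ are distinct, and for $v\in A$ the element $v\bar e_A$ is supported on elements with 2-part $v$. So the term $x\bar e_A\neq0$ cannot cancel. This contradiction proves the proposition. ∎

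## 6. Brauer characters and conclusion

We now know that $k(B)=k(D)$. We prove $l(B)=1+r(B)$ by induction on $|C|$.

First we show that $l(b_u)=1+r(b_u)$ for $1\ne u\in Z$. If $r(b_u)=0$, then $b_u$ is nilpotent and the claim holds. This is the only possibility when $C=1$.

Otherwise $u\in Z_i$ for some $i\in I$. Since $D=P\times Z_i$ and $Z_i\cong C$, the block $\bar b_u$ of (F2) has defect group $P\times(Z_i/\langle u\rangle)$, with a smaller cyclic factor. An automorphism of $Q_j$ of odd order that centralizes both $u$ and $Q_j/\langle u\rangle$ is trivial. So $r(\bar b_u)=r(b_u)$ by Lemma 1, and induction gives $l(b_u)=l(\bar b_u)=1+r(b_u)$.

By Lemma 2(b), we have $l(b_u)=1$ for $u\in\mathcal R\setminus Z$, and
$$\sum_{u\in Z}r(b_u)=\sum_{i\in I}|Z_i|=r(B)|C|.$$
Since $b_1=B$, (F3) and Lemma 2(a) give
$$k(B)=\sum_{u\in\mathcal R}l(b_u)=|\mathcal R|+r(B)|C|+\bigl(l(B)-1-r(B)\bigr)=k(D)+l(B)-1-r(B).$$
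Hence $l(B)=1+r(B)$.

Finally, $k(B)=k(D)\le|D|$, which is Brauer's $k(B)$-conjecture. The group $D$ is nonabelian and $k_1(B)>0$, as the height zero conjecture requires. The Brauer correspondent of $B$ in $N_G(D)$ also has defect group $D$, so it too has $2^{m+2}$ characters of height zero. This is the Alperin–McKay conjecture for $B$, and the theorem is proved. ∎

**Remark.** The same proof works for any abelian 2-group $C$ of order $2^m$, provided that $\operatorname{Aut}_{\mathcal F}(D)=\operatorname{Inn}(D)$. Cyclicity was needed only for the factor $Z/\langle t\rangle$ in the first paragraph of the proof of Lemma 1. Under the new hypothesis, every $\mathcal F$-automorphism of $Z$ extends to $D$ by (F1), and so is trivial. Thus $\operatorname{Aut}_{\mathcal F}(Q)$ is still a 2-group in that paragraph. The hypothesis passes to $b_u$ and $\bar b_u$ for $u\in Z$, so the remaining arguments are unchanged.
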